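\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cube}{\Box}
\DeclareMathOperator{\area}{Area}
\newcommand{\up}{\left\lceil\frac n2\right\rceil}
\newcommand{\down}{\left\lfloor\frac n2\right\rfloor}

\title{On the area of planar sections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Ivanov and Tsiutsiurupa that a
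two-dimensional central section of $[-1,1]^n$ has area at most
$4\sqrt{\lceil n/2\rceil\lfloor n/2\rfloor}$, including the case of equality.
We bound the squared area of each coordinate projection of the section by an angle
between two lines, measured by area, and we add up these angles.
\end{abstract}

\maketitle

\section{Introduction}

It is a classical problem to find the extreme values of the volume of $\cube^n\cap H$,
where $\cube^n=[-1,1]^n$ and $H$ ranges over the $k$-dimensional linear subspaces of $\R^n$.
By a theorem of J.~Vaaler \cite{Vaa}, the minimum is $2^k$. K.~Ball \cite{Bal} derived the
upper bounds $2^k(n/k)^{k/2}$ and $2^k2^{(n-k)/2}$ with the help of the Brascamp--Lieb
inequality. They give the maximum when $k$ divides $n$ and when $n\le 2k$, respectively.
For the remaining pairs, the largest section was expected to be an affine cube
(see \cite{IvaC} and the survey \cite{NT}).
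G.~Ivanov and I.~Tsiutsiurupa \cite[Theorem~1.3]{IT} confirmed this for $k=2$.

\begin{thm}[Ivanov--Tsiutsiurupa]\label{thm:main}
Let $n\ge2$, and let $H$ be a two-dimensional linear subspace of $\R^n$. Then
\begin{equation}\label{eq:main}
  \area(\cube^n\cap H)\le 4\sqrt{\up\down}.
\end{equation}
The bound is sharp for every $n$. More precisely, the following conditions are equivalent:
\begin{enumerate}
\item\label{it:eq} equality holds in \eqref{eq:main};
\item\label{it:span} $H$ is spanned by two vectors from $\{-1,0,1\}^n$ whose supports are
disjoint and have $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ elements;
\item\label{it:rect} $\cube^n\cap H$ is a
$2\sqrt{\lceil n/2\rceil}\times2\sqrt{\lfloor n/2\rfloor}$ rectangle.
\end{enumerate}
\end{thm}

The proof in \cite{IT} is variational. First order conditions show that a maximal section is
inscribed in a circle, Ball's inequality is used to bound its radius, and an isoperimetric
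estimate settles the case $n\ge8$; the dimensions $3\le n\le7$ need separate arguments.
Recently, Vu Khac Ky \cite{Ky} found the maximal sections for all $k$ and $n$. That proof
combines a quantitative Brascamp--Lieb inequality, obtained by Gaussian transport, with an
analysis of maximizers and, for small $n/k$, with a finite verification.

In this paper, we prove Theorem~\ref{thm:main} by a direct argument, which is the same for
all $n$ and uses neither the Brascamp--Lieb inequality nor any property of maximizers.
Let $4w_{ij}$ be the area of the projection of $P=\cube^n\cap H$ onto the
$(x_i,x_j)$-plane. Let $d_{ij}$ be the angle between the lines $\{x_i=0\}$ and $\{x_j=0\}$
of $H$, measured by the share of the area of $P$ that lies between them
(Definition~\ref{def:angle}). The whole proof of \eqref{eq:main} is the chain
\begin{equation}\label{eq:chain}
  \left(\frac{\area P}{4}\right)^2=\sum_{i<j}w_{ij}^2\le\sum_{i<j}d_{ij}\le\up\down .
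\end{equation}

The two ends of this chain are known. The identity is the Cauchy--Binet formula. The last
inequality is the planar case of L.~Fejes T\'oth's problem on the sum of angles between lines
\cite{FT,FVZ}; the averaging argument by which we prove it can be found, in the language of
discrepancy, in the paper of D.~Bilyk and R.~Matzke \cite[Section~4.3]{BM}.
Our contribution is the choice of the angle and the middle inequality, which holds term by
term (Lemma~\ref{lem:quadrant}). A similar plan, to bound determinants by angles and then to
sum the angles, was carried out by G.~Ivanov \cite{IvaP} for projections of the
cross-polytope, with Gaussian solid angles.

\section{Definitions and Preliminaries}

A convex body $K$ in a two-dimensional linear space is called \emph{symmetric} if $K=-K$.
For $1\le i<j\le n$, we write $\pi_{ij}\colon\R^n\to\R^2$ for the map $x\mapsto(x_i,x_j)$.
The \emph{distance} between two points of a circle is the length of the shorter arc joining
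them.

\begin{definition}\label{def:angle}
Let $P$ be a symmetric convex body in a two-dimensional space $H$. The lines of $H$ through
the origin form a circle. If the lines of an arc of this circle sweep out the double cone
$C$, we assign to this arc the length
\[
  \frac{2\area(P\cap C)}{\area P}.
\]
The swept area grows continuously and strictly as a line rotates, so this identifies the set
of lines with a circle of length $2$. The \emph{$P$-angle} between two lines is their
distance on this circle.
\end{definition}

For example, if $P$ is a disc, then the $P$-angle is the usual non-obtuse angle divided by
$\pi/2$.

We now state the two known facts mentioned above. Each takes a few lines to prove, and
complete proofs are given in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:pythagoras}
Every convex body $P$ in a two-dimensional subspace $H\subset\R^n$ satisfies
\[
  (\area P)^2=\sum_{i<j}\bigl(\area\pi_{ij}(P)\bigr)^2 .
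\]
\end{lemma}

\begin{lemma}\label{lem:circle}
The $\binom n2$ distances between $n$ points, not necessarily distinct, of a circle of
length $2$ add up to at most $\lceil n/2\rceil\lfloor n/2\rfloor$.
\end{lemma}

\section{A property of convex subsets of the square}

The next lemma says that a large symmetric convex subset of the square has a large part in
every quadrant.

\begin{lemma}\label{lem:quadrant}
Let $K\subset\cube^2$ be a symmetric convex body of area $4w$, and let $a$ be the area of its
intersection with any one of the four coordinate quadrants. Then
\[
  \frac aw\ge\frac{w}{2-w}.
\]
\end{lemma}

\begin{proof}
Reflecting $K$ in the axes if necessary, we assume that the quadrant is $\{x\ge0,\ y\ge0\}$.
For $t>0$, put
\[
  F(t)=\area\bigl(K\cap\{|x-y|\le t\}\bigr).
\]
Let $g(s)$ be the length of the chord $K\cap\{x-y=s\}$. As $K$ is symmetric and convex, $g$ is
even and is concave on its support. Hence $g$ is non-increasing on $[0,\infty)$, and so is
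the function $F(t)/t=\frac{\sqrt2}{t}\int_0^tg(s)\,ds$.

Note that $0<w\le1$. The part of the strip $\{|x-y|\le w\}$ outside the first and the third
quadrants consists of two right triangles with legs $w$. The same is true of the part of
$\cube^2$ outside the strip $\{|x-y|\le 2-w\}$ (see Figure~\ref{fig:triangles}). Therefore,
\[
  F(w)\le 2a+w^2\qquad\text{and}\qquad F(2-w)\ge4w-w^2 .
\]
Since $w\le2-w$, we obtain
\[
  \frac{2a}{w}+w\ \ge\ \frac{F(w)}{w}\ \ge\ \frac{F(2-w)}{2-w}\ \ge\ \frac{4w-w^2}{2-w}
  \ =\ \frac{2w}{2-w}+w .\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.2]
  \fill[gray!30] (0,0)--(0.555,0)--(0,-0.555)--cycle;
  \fill[gray!30] (0,0)--(-0.555,0)--(0,0.555)--cycle;
  \fill[gray!30] (1,-1)--(1,-0.445)--(0.445,-1)--cycle;
  \fill[gray!30] (-1,1)--(-1,0.445)--(-0.445,1)--cycle;
  \draw (-1,-1) rectangle (1,1);
  \draw[->] (-1.15,0)--(1.2,0) node[right] {$x$};
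  \draw[->] (0,-1.15)--(0,1.2) node[above] {$y$};
  \draw[dashed] (-0.445,-1)--(1,0.445) node[right] {\small $x-y=w$};
  \draw[dashed] (0.445,1)--(-1,-0.445) node[left] {\small $y-x=w$};
  \draw[dashed] (0.445,-1)--(1,-0.445) node[right] {\small $x-y=2-w$};
  \draw[dashed] (-0.445,1)--(-1,0.445) node[left] {\small $y-x=2-w$};
  \draw[very thick] (1,-0.8)--(0.8,0.1)--(-0.2,0.9)--(-1,0.8)
       --(-0.8,-0.1)--(0.2,-0.9)--cycle;
  \node at (0.55,-0.45) {$K$};
\end{tikzpicture}
\caption{Each of the four shaded triangles has area $w^2/2$.}\label{fig:triangles}
\end{figure}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}

Put $P=\cube^n\cap H$ and $w_{ij}=\frac14\area\pi_{ij}(P)$. Since
$\pi_{ij}(P)\subset\cube^2$, we have $0\le w_{ij}\le1$. Let $\ell_i$ be the line
$H\cap\{x_i=0\}$; if $x_i$ vanishes identically on $H$, let $\ell_i$ be any line of $H$
through the origin. Finally, let $d_{ij}$ be the $P$-angle between $\ell_i$ and $\ell_j$.

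We prove the inequality in the first step and treat the case of equality in the second.

\subsection{Step 1}

\begin{claim}\label{cl:pair}
For all $i<j$, we have $w_{ij}^2\le d_{ij}$. The inequality is strict if $0<w_{ij}<1$.
\end{claim}

\begin{proof}
Write $w=w_{ij}$. We may assume that $w>0$. Then $\pi_{ij}$ maps $H$ isomorphically onto
$\R^2$, and thus preserves ratios of areas. It sends $\ell_i$ and $\ell_j$ to the two
coordinate axes, and $P$ to a symmetric convex body $K\subset\cube^2$ of area $4w$. Each of
the two double cones between $\ell_i$ and $\ell_j$ goes to a pair of opposite quadrants. So
$d_{ij}=2\cdot\frac{2a}{4w}=\frac aw$, where $a$ is the area of the part of $K$ in one of the
quadrants. By Lemma~\ref{lem:quadrant},
\[
  d_{ij}\ge\frac{w}{2-w}=w^2+\frac{w(1-w)^2}{2-w}.\qedhere
\]
\end{proof}

Lemma~\ref{lem:pythagoras}, Claim~\ref{cl:pair}, and Lemma~\ref{lem:circle} applied to
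$\ell_1,\dots,\ell_n$ are the three links of \eqref{eq:chain}. This proves
inequality~\eqref{eq:main}.

\subsection{Step 2}

Suppose that $H$ is spanned by vectors $u,v\in\{-1,0,1\}^n$ with disjoint supports of sizes
$p,q\ge1$. Then $u\perp v$, and
\begin{equation}\label{eq:rectangle}
  P=\{su+tv:\ |s|\le1,\ |t|\le1\}\quad\text{is a $2\sqrt p\times2\sqrt q$ rectangle.}
\end{equation}
Thus, condition~\eqref{it:span} of the theorem implies condition~\eqref{it:rect}, which in
turn implies condition~\eqref{it:eq}. In particular, the bound is attained for every $n$.
One implication remains.

\begin{claim}
Condition~\eqref{it:eq} implies condition~\eqref{it:span}.
\end{claim}

\begin{proof}
Equality holds throughout \eqref{eq:chain}, so every $w_{ij}$ equals $0$ or $1$ by
Claim~\ref{cl:pair}. Not all of them vanish; after a permutation of the coordinates,
$w_{12}=1$. Then $\pi_{12}(P)=\cube^2$, and $x_1,x_2$ are coordinates on $H$. That is, there
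are $u,v\in H$ such that $x=x_1u+x_2v$ for all $x\in H$; here $(u_1,v_1)=(1,0)$ and
$(u_2,v_2)=(0,1)$.

Let $m\ge3$. The set $\pi_{1m}(P)$ is the image of $\cube^2$ under the map
$(x_1,x_2)\mapsto(x_1,\,u_mx_1+v_mx_2)$, whence $|v_m|=w_{1m}\in\{0,1\}$. In the same way,
$|u_m|=w_{2m}\in\{0,1\}$. Also, $u\pm v\in P$, which gives $|u_m|+|v_m|\le1$. Therefore, $u$
and $v$ belong to $\{-1,0,1\}^n$ and have disjoint supports, of sizes $p,q\ge1$, say. By
\eqref{eq:rectangle} and condition~\eqref{it:eq},
\[
  \up\down=pq\le p(n-p)\le\up\down .
\]
This forces $q=n-p$ and $\{p,q\}=\{\lceil n/2\rceil,\lfloor n/2\rfloor\}$.
\end{proof}

Theorem~\ref{thm:main} is proved.

\begin{remark}
The argument of Step~1 gives \eqref{eq:main} with a remainder term:
\[
  \left(\frac{\area P}{4}\right)^2+\sum_{i<j}\frac{w_{ij}(1-w_{ij})^2}{2-w_{ij}}
  =\sum_{i<j}\frac{w_{ij}}{2-w_{ij}}\le\up\down .
\]
\end{remark}

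\appendix
\section{}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:pythagoras}]
Let the columns of an $n\times2$ matrix $M$ form an orthonormal basis of $H$, and let $M_{ij}$
consist of the rows $i$ and $j$ of $M$. In this basis, $M_{ij}$ is the matrix of the
restriction of $\pi_{ij}$ to $H$, so $\area\pi_{ij}(P)=\lvert\det M_{ij}\rvert\area P$. By the
Cauchy--Binet formula, $\sum_{i<j}(\det M_{ij})^2=\det(M^TM)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circle}]
Choose $t\in\R/2\Z$ uniformly at random, and cut the circle $\R/2\Z$ into the halves
$[t,t+1)$ and $[t+1,t+2)$. A point $z$ lies in the first half if and only if
$t\in(z-1,z]$. For two points at distance $d$, the symmetric difference of these two sets of
values of $t$ has length $2d$, so the points fall into different halves with probability $d$.
Hence the sum of the distances is the expected number of separated pairs. If the first half
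contains $m$ of the points, this number is $m(n-m)\le\lceil n/2\rceil\lfloor n/2\rfloor$.
\end{proof}

\end{document}
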